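# A turning-angle proof of the Banaji–Rutherford caterpillar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji and Rutherford proved that all alternating products $A_1A_2^{T}\cdots A_{2k-1}A_{2k}^{T}$ of matrices with a given sign pattern have real nonnegative spectrum exactly when the bipartite graph of the pattern is a caterpillar forest. They also gave three further equivalent conditions. We give a short, self-contained proof of the full theorem. The main step uses only the triangle inequality on a circle: each factor can only decrease the total turning angle of a complex vector, measured from a fixed initial direction, whereas a nonzero eigenvalue off the positive axis would increase it. We also give short proofs of the two companion theorems.

## 1. Introduction

Let $A$ be a real $n\times m$ matrix. Let $\mathcal Q(A)$ be the set of matrices with the same sign pattern as $A$. Let $\mathcal Q_0(A)$ be its closure, in which entries may also become zero. For $k\ge1$ put
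$$
\mathcal Q^{2k}(A)=\{A_1A_2^{T}\cdots A_{2k-1}A_{2k}^{T} : A_i\in\mathcal Q(A)\},
$$
and define $\mathcal Q_0^{2k}(A)$ in the same way from $\mathcal Q_0(A)$. Write $\mathbf{P_0}$ for the real square matrices whose principal minors are all nonnegative. Write $\mathbf{PS}$ for those whose eigenvalues are all real and nonnegative.

The bipartite graph $\Gamma_A$ has a vertex for each row and each column of $A$, and an edge $ij$ whenever $A_{ij}\ne0$. A *caterpillar* is a tree that becomes a path, possibly empty, when its leaves are removed. A *caterpillar forest* is a disjoint union of caterpillars.

**Theorem A** (Banaji–Rutherford [3, Theorem 3]). *The following are equivalent.*

- (a) $\Gamma_A$ *is a caterpillar forest.*
- (b) $\mathcal Q^6(A)\subseteq\mathbf{P_0}$.
- (c) $\mathcal Q^4(A)\subseteq\mathbf{PS}$.
- (d) $\mathcal Q^{2k}(A)\subseteq\mathbf{P_0}$ *for all* $k\ge1$.
- (e) $\mathcal Q^{2k}(A)\subseteq\mathbf{PS}$ *for all* $k\ge1$.

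### Previous work

The only published proof I know is that of [3], and I refer to its arXiv version. It reaches the main implication (a) ⇒ (e) in four stages.

1. It imports a criterion from [2], in terms of signed block-circulant digraphs, for products to be $P_0$-matrices.
2. It translates the criterion into a condition on closed walks, and verifies this by an intermediate value theorem for walks on caterpillars.
3. It proves that the number of zero eigenvalues is constant on $\mathcal Q^{2k}(A)$, using a theorem on signed minors from [1].
4. It combines Kellogg's theorem on eigenvalues of $P_0$-matrices [8] with the density of irrational rotations and a homotopy argument.

One could shorten this by observing that the staircase matrices of Section 2 are totally nonnegative, and then quoting the Gantmacher–Krein theorem that square totally nonnegative matrices have real nonnegative spectrum [5, 10]. That moves the work into the quoted theorem. Its standard proof needs compound matrices, Perron's theorem and approximation by strictly totally positive matrices.

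### What is new

The contribution is the proof. All four stages above are replaced by one elementary inequality, applied to one eigenvector (Section 2). No total positivity theory is used. The logical order of [3] is also reversed: we prove (e) first, and (d) follows at once. The converse implications need only explicit matrices. Nothing is assumed beyond first facts about eigenvalues, determinants and trees.

Sections 2–4 prove Theorem A. Section 5 proves the other two main theorems of [3] and is not needed for Theorem A.

### Sources of ideas

The quantity $L$ below is the total curvature of a polygonal path, and the fact that merging two edges cannot increase it is in Milnor [9]. Lemma 1 is a variation-diminishing inequality of the kind familiar in curve design [6]. Viewing an eigenvector as a configuration in the plane goes back to Dmitriev and Dynkin [4]. I have not found the eigenvalue argument of Proposition 2 in the literature.

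The ordering in Section 4.1 is the crossing-free drawing of a caterpillar due to Harary and Schwenk [7]. The counterexamples in Sections 4.2 and 4.3 are streamlined forms of those in [3].

## 2. Products of staircase matrices

Call a rectangular matrix a *staircase* if its entries are nonnegative and the positions of its nonzero entries can be listed as $(i_1,j_1),\dots,(i_N,j_N)$ with
$$
i_1\le\dots\le i_N\qquad\text{and}\qquad j_1\le\dots\le j_N .
$$
The transpose of a staircase is a staircase.

For nonzero $u,v\in\mathbb C$, let $\angle(u,v)\in[0,\pi]$ be the angle between them. This is the arc distance between $u/|u|$ and $v/|v|$ on the unit circle, so it satisfies the triangle inequality.

For a finite complex sequence $z$, discard the zero terms and let $L(z)$ be the sum of the angles between consecutive remaining terms. An empty sum is $0$. Write $L(w,z)$ for the value of $L$ on the sequence $(w,z_1,z_2,\dots)$.

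**Lemma 1.** *If $B$ is an $n\times m$ staircase, then $L(w,Bz)\le L(w,z)$ for all $w\in\mathbb C$ and $z\in\mathbb C^m$.*

*Proof.* None of the following operations on a sequence increases $L$.

1. *Repeating a term in place, multiplying a term by a positive number, or inserting a zero.* These leave $L$ unchanged.
2. *Deleting a term.* This follows from the triangle inequality.
3. *Replacing adjacent terms $u,v$ by $u+v$.* First insert $u+v$ between them. If $u$, $v$ and $u+v$ are nonzero, then $\angle(u,u+v)+\angle(u+v,v)=\angle(u,v)$. Otherwise we have inserted a zero or repeated a term. In both cases $L$ is unchanged. Now delete $u$ and $v$.

Since $j_1\le\dots\le j_N$, operations 1 and 2 turn $z$ into
$$
(B_{i_1j_1}z_{j_1},\ \dots,\ B_{i_Nj_N}z_{j_N}).
$$
Since $i_1\le\dots\le i_N$, the terms from each row are consecutive, and the rows occur in order. Adding the terms of each row, and inserting a zero for each zero row, gives $Bz$. The initial term $w$ is never touched. ∎

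**Proposition 2.** *A square matrix $M$ that is a product of staircases lies in $\mathbf{PS}$.*

*Proof.* Let $Mz=\lambda z$ with $z\ne0$ and $\lambda\neq0$. Let $w$ be the first nonzero entry of $z$. Applying Lemma 1 to each factor of $M$ gives
$$
\angle(w,\lambda w)+L(z)\;=\;L(w,\lambda z)\;=\;L(w,Mz)\;\le\;L(w,z)\;=\;L(z).
$$
Hence $\angle(w,\lambda w)=0$, which means that $\lambda$ is real and positive. ∎

## 3. Reduction to eigenvalues

Let $\Sigma_k(A)$ be the set of all nonzero eigenvalues of matrices in $\mathcal Q_0^{2k}(A)$.

**Lemma 3.**

- (i) $\mathcal Q^{2k}(A)\subseteq\mathbf{PS}$ *if and only if* $\Sigma_k(A)\subseteq(0,\infty)$.
- (ii) $\mathcal Q^{2k}(A)\subseteq\mathbf{P_0}$ *if and only if* $\Sigma_k(A)$ *contains no negative real number.*

*Proof.* The sets $\mathbf{PS}$ and $\mathbf{P_0}$ are closed, so we may replace $\mathcal Q^{2k}(A)$ by $\mathcal Q_0^{2k}(A)$ in both statements. This proves (i).

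If $M\in\mathbf{P_0}$, expansion in principal minors gives $\det(tI+M)\ge t^n>0$ for $t>0$. So $M$ has no negative eigenvalue.

Conversely, suppose $M\in\mathcal Q_0^{2k}(A)$ has a principal submatrix with negative determinant. That submatrix has a negative eigenvalue, because nonreal eigenvalues come in conjugate pairs. So does $EME$, where $E$ is the diagonal $0/1$ matrix selecting the indices of the submatrix. Replacing the outer factors $A_1,A_{2k}$ of $M$ by $EA_1,EA_{2k}$ shows that $EME\in\mathcal Q_0^{2k}(A)$. ∎

We use four routine facts to normalise $A$.

**(F1)** Permuting rows or columns of $A$, or changing their signs, preserves $\Sigma_k(A)$. Each product is merely conjugated by a signed permutation matrix.

**(F2)** $\Sigma_k(A^T)=\Sigma_k(A)$, because $XY$ and $YX$ have the same nonzero eigenvalues.

**(F3)** If $B$ arises from $A$ by deleting rows or columns and setting entries to zero, then $\Sigma_k(B)\subseteq\Sigma_k(A)$. To see this, pad the factors with zeros.

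**(F4)** Any nonzero weights $c_{ij}$ on the edges of a forest $\Gamma_A$ can be written as $c_{ij}=p_iq_j$. Give one vertex of each tree the value $1$ and solve outwards. The $p_i,q_j$ are positive if the weights are positive, and are $\pm1$ if the weights are $\pm1$. In particular, sign changes of rows and columns make $A$ nonnegative.

## 4. Proof of Theorem A

### 4.1 Caterpillar forests

Assume (a). Each component of $\Gamma_A$ consists of a path $v_1\cdots v_s$ with pendant edges attached. List the pendant edges at $v_1$, then $v_1v_2$, then the pendant edges at $v_2$, then $v_2v_3$, and so on. Do this for one component after another. In the resulting list, the edges at any given vertex are consecutive.

Number the rows in order of first appearance in the list, and likewise the columns, putting isolated vertices last. Both indices are then nondecreasing along the list. By (F1) and (F4), we may therefore assume that $A$ is a staircase. Every matrix in $\mathcal Q(A)$ is then a staircase, as is its transpose, and Proposition 2 gives (e).

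Lemma 3 gives (e) ⇒ (d). The implications (e) ⇒ (c) and (d) ⇒ (b) are trivial. It remains to show that if (a) fails, then (b) and (c) both fail.

### 4.2 Graphs with a cycle

Suppose $\Gamma_A$ has a cycle of length $2r$, where $r\ge2$. Let $\sigma=\pm1$ be the *sign* of the cycle, that is, the product of the signs of its entries. Sign changes of rows and columns do not affect $\sigma$.

By (F3), we may discard everything outside the cycle. By (F4), we may make all its edges positive except possibly one. Only signs matter, so by (F1) we may assume that $A$ is the $r\times r$ matrix $I+S$, where
$$
Se_i=e_{i+1}\quad(i<r),\qquad Se_r=\sigma e_1 .
$$
Let $W$ be the identity matrix with its first column replaced by $e_2$. Then $I,S,W\in\mathcal Q_0(A)$. Taking all remaining factors to be $I$, we obtain
$$
S\in\mathcal Q_0^{2k}(A)\quad(k\ge1),\qquad WS\in\mathcal Q_0^{2k}(A)\quad(k\ge2).
$$
The matrix $WS$ sends $e_i$ to $e_{i+1}$ for $i<r$, and sends $e_r$ to $\sigma e_2$. Thus $S$ and $WS$ have characteristic polynomials $\lambda^r-\sigma$ and $\lambda(\lambda^{r-1}-\sigma)$. One of these vanishes at $-1$. Therefore
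$$
\Sigma_1(A)\text{ contains every $r$th root of }\sigma,\qquad\text{and}\qquad -1\in\Sigma_k(A)\text{ for all }k\ge2. \tag{1}
$$
By Lemma 3, both (b) and (c) fail.

### 4.3 Other forests

Suppose $\Gamma_A$ is a forest with a component that is not a caterpillar. Then some vertex has three neighbours that are not leaves. So $\Gamma_A$ contains the tree formed by three paths of length two with a common endpoint. By (F1)–(F4), we may assume that
$$
A=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\\1&1&1\end{pmatrix}.
$$
For any nonnegative diagonal $3\times3$ matrix $D$ and nonnegative vectors $u,v\in\mathbb R^3$,
$$
D+uv^T=\begin{pmatrix}D\\u^T\end{pmatrix}^{T}\begin{pmatrix}I\\v^T\end{pmatrix}\in\mathcal Q_0^2(A^T). \tag{2}
$$
By (F2), the nonzero eigenvalues of any product of $k$ such matrices lie in $\Sigma_k(A)$.

*Condition (b) fails.* The assignment $x_i\leftarrow x_j$ is the linear map $(I-e_ie_i^T)+e_ie_j^T$, which has the form (2). The three successive assignments
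$$
x_3\leftarrow x_1,\qquad x_1\leftarrow x_2,\qquad x_2\leftarrow x_3
$$
send $(x_1,x_2,x_3)$ to $(x_2,x_1,x_1)$. They send $(1,-1,-1)$ to its negative, so $-1\in\Sigma_3(A)$.

*Condition (c) fails.* The matrices $\operatorname{diag}(1,0,1)+(e_1+e_2)(e_2+e_3)^T$ and $I+e_3e_1^T$ have the form (2). Their product is
$$
\begin{pmatrix}1&1&1\\0&1&1\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&0\\1&0&1\end{pmatrix}
=\begin{pmatrix}2&1&1\\1&1&1\\1&0&1\end{pmatrix},
$$
with characteristic polynomial
$$
\lambda^3-4\lambda^2+3\lambda-1=(\lambda-1)^3-\lambda^2 .
$$
Every real root exceeds $1$, while the product of the three roots is $1$. So $\Sigma_2(A)$ contains a nonreal number.

This completes the proof of Theorem A. ∎

## 5. The companion theorems

**Theorem B** ([3, Theorem 2]). *The following are equivalent: $\Gamma_A$ is a forest; $\mathcal Q^2(A)\subseteq\mathbf{PS}$; $\mathcal Q^4(A)\subseteq\mathbf{P_0}$.*

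*Proof.* If $\Gamma_A$ has a cycle, both inclusions fail by (1) and Lemma 3. So let $\Gamma_A$ be a forest. By (F1) and (F4), assume $A$ is nonnegative.

For the first inclusion we follow [3]. Given $B,C\in\mathcal Q(A)$, apply (F4) to the weights $B_{ij}/C_{ij}$. This gives $B=DCE$ with $D,E$ positive diagonal. Then $BC^T$ is similar to the positive semidefinite matrix $D^{1/2}CEC^TD^{1/2}$.

Suppose the second inclusion fails. By Lemma 3, after rescaling one factor, there are $A_i\in\mathcal Q_0(A)$ and a real vector $x_0\ne0$ with $A_1A_2^TA_3A_4^Tx_0=-x_0$. Put
$$
x_1=A_4^Tx_0,\qquad x_2=A_3x_1,\qquad x_3=A_2^Tx_2,\qquad x_4=A_1x_3=-x_0,
$$
and extend to all $t\in\mathbb Z$ by $x_{t+4}=-x_t$. Regard $x_t$ as a function on the row vertices for even $t$, and on the column vertices for odd $t$.

The factors are nonnegative. So if $x_t(v)>0$, then $x_{t-1}(u)>0$ for some neighbour $u$ of $v$. The set of pairs $(v,\,t\bmod 8)$ with $x_t(v)>0$ is finite and nonempty, so tracing backwards eventually repeats a pair. This yields a periodic walk $(v_t)_{t\in\mathbb Z}$ with $x_t(v_t)>0$ for all $t$. Since $x_{t+4}=-x_t$,
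$$
v_{t+4}\ne v_t\quad\text{for all }t. \tag{3}
$$

Root the tree containing the walk, and choose $t$ so that $v_t$ is as deep as possible. Then $v_{t-1}$ and $v_{t+1}$ both equal the parent $p$ of $v_t$. If $v_{t+2}$ were a child of $p$, maximality of depth would force $v_{t+3}=p=v_{t-1}$, contrary to (3). So $v_{t+2}$ is the parent of $p$. The same argument with time reversed shows that $v_{t-2}$ is the parent of $p$. Then $v_{t-2}=v_{t+2}$, contradicting (3). ∎

Call $\Gamma_A$ *2-odd* if, for each $r$, every cycle of length $2r$ has sign $(-1)^{r+1}$. Equivalently, the numbers of negative and positive edges in each cycle differ by $2$ modulo $4$.

**Theorem C** ([3, Theorem 1], where it is attributed to [1, 2]). *$\Gamma_A$ is 2-odd if and only if $\mathcal Q^2(A)\subseteq\mathbf{P_0}$.*

*Proof.* A cycle of length $2r$ and sign $(-1)^r$ gives $-1\in\Sigma_1(A)$ by (1), so the inclusion fails by Lemma 3.

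Conversely, suppose the inclusion fails. By Lemma 3 and rescaling, $BC^Tx=-x$ for some $B,C\in\mathcal Q_0(A)$ and some real $x\neq0$. Put $y=C^Tx$. Then
$$
\sum_j x_iB_{ij}y_j=-x_i^2,\qquad \sum_i x_iC_{ij}y_j=y_j^2 .
$$
So from each row $i$ with $x_i\ne0$ we can step to a column $j$ with $x_iA_{ij}y_j<0$. From each column $j$ with $y_j\ne0$ we can step to a row $i$ with $x_iA_{ij}y_j>0$.

Follow such steps until a vertex repeats. No edge can be used in both directions, so we obtain a cycle of $\Gamma_A$, say of length $2r$. The product of $x_iA_{ij}y_j$ over its edges has sign $(-1)^r$. Each $x_i$ and $y_j$ on the cycle occurs twice in this product. Hence the cycle has sign $(-1)^r$, and $\Gamma_A$ is not 2-odd. ∎
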